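\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\res}{res}
\DeclarePairedDelimiter{\abs}\lvert\rvert
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
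\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ph}{\varphi}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\title{Minimal characteristic bisets by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gelvin and Reeh that a saturated
fusion system $\cF$ has a unique minimal characteristic biset, and of their
parameterization of all $\cF$-semicharacteristic bisets. Restriction to a
normalizer shows that the orbit multiplicities of a stable biset satisfy a
recursion with nonnegative integer coefficients. Existence and minimality
then both follow from a count of dimensions, with no stabilization process.
\end{abstract}

\maketitle

\section{Introduction}

A finite group $G$ with Sylow $p$-subgroup $S$ is an $(S,S)$-biset under
multiplication, and this biset remembers the fusion system $\cF_S(G)$: the
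equation $b\cdot g=g\cdot a$ holds exactly when $g$ conjugates $a$ to $b$.
For an abstract saturated fusion system $\cF$ on $S$, Linckelmann and Webb
proposed a substitute for ${}_SG_S$. A finite $(S,S)$-biset $\Omega$ is
\emph{$\cF$-characteristic} if:
\begin{itemize}
\item[(1)] Each point-stabilizer in $S\times S$ is the graph of a morphism
of $\cF$.
\item[(2)] The number of points fixed by the graph of a morphism is unchanged
when the morphism is composed on either side with isomorphisms of $\cF$.
\item[(3)] $p$ does not divide $\abs\Omega/\abs S$.
\end{itemize}
If only (1) and (2) are required, $\Omega$ is \emph{$\cF$-semicharacteristic}.

Broto, Levi and Oliver showed that characteristic bisets exist
\cite[Proposition 5.5]{BLO}, and Park found the smallest ones for certain
fusion systems on extraspecial groups \cite{Park}. The general result is due
to Gelvin and Reeh \cite[Theorem A]{GR}.

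\begin{maintheorem}[Corollary \ref{cor:minimal}]\label{thm:A}
For every saturated fusion system $\cF$ there is an $\cF$-characteristic
biset $\Lambda_\cF$, unique up to isomorphism, that embeds in every
$\cF$-characteristic biset.
\end{maintheorem}

They deduce it from a description of all semicharacteristic bisets
\cite[Theorem 5.3]{GR}, which we also prove in full.

\begin{maintheorem}[Theorem \ref{thm:param}]\label{thm:B}
The $\cF$-semicharacteristic bisets form a free commutative monoid, with one
basis element $\Omega_P$ for each $\cF$-conjugacy class of subgroups
$P\leq S$. Such a biset is characteristic exactly when its coefficient at
$\Omega_S$ is prime to $p$.
\end{maintheorem}

The proof in \cite{GR} goes through Reeh's theorem that the $\cF$-stable
$S$-sets form a free monoid \cite{Reeh}. Both there and in \cite{Reeh}, the
basis is built by a refinement of the stabilization process of \cite{BLO}:
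one starts from an orbit and corrects the fixed-point counts level by level
by adding further orbits. Each correction needs an inequality, to make the
number of new orbits nonnegative, and a congruence, to make it an integer. A
further argument shows that the resulting sets span. To pass to bisets, one
uses the saturation of $\cF\times\cF$ and determines which diagonal subgroups
are fully normalized in it.

The proof given here needs none of these steps. Once rational coefficients are
allowed, the solutions of (1) and (2) form a vector space $V$ whose dimension
is visibly the number of $\cF$-conjugacy classes of subgroups. We show that,
as a linear form on $V$, every orbit multiplicity is a nonnegative integer
combination of certain distinguished multiplicities, one for each class. The
distinguished multiplicities are therefore a basis of $V^*$, and the dual
basis of $V$ consists of actual bisets. These are the $\Omega_P$.

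Several ingredients come from earlier work. Reeh \cite{Reeh} uses the
multiplicities at fully normalized subgroups as coordinates, and he compares
fixed-point counts along a morphism defined on a normalizer. Gelvin, Reeh and
Yal\c{c}\i n \cite{GRY} work in the rational space of stable elements; taking
the existence of Reeh's basis as known, they compute its multiplicities as
alternating sums. Park \cite[Section 4]{Park} solves the stability equations
at subgroups of index at most $p$. What is added here is the subtraction-free
recursion of Proposition \ref{prop:recursion}, and the observation that it
proves existence as well as minimality.

Sections \ref{sec:fusion} and \ref{sec:bisets} set up notation and prove the
two standard facts that we need. Section \ref{sec:recursion} establishes the
recursion, and Section \ref{sec:param} derives Theorems \ref{thm:A} and
\ref{thm:B} from it. No result from the papers above is used in the proofs.

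\section{Fusion systems and twisted diagonals}\label{sec:fusion}

Throughout, $\cF$ is a saturated fusion system on a finite $p$-group $S$; see
\cite[Part I]{AKO} for background. We write $c_x$ for the map
$s\mapsto xsx^{-1}$. A subgroup $P\leq S$ is \emph{fully normalized} if
$\abs{N_S(P)}$ is maximal in the $\cF$-conjugacy class $(P)_\cF$. The
saturation axioms give the following two properties of a fully normalized
$P$, and these are all that we use.
\begin{itemize}
\item[(S1)] $\Aut_S(P)$ is a Sylow $p$-subgroup of $\Aut_\cF(P)$.
\item[(S2)] Each $\cF$-isomorphism $\alpha\colon Q\to P$ extends to an
$\cF$-morphism $\widetilde\alpha\colon N_\alpha\to S$, where
$N_\alpha=\{x\in N_S(Q)\mid \alpha c_x\alpha^{-1}\in\Aut_S(P)\}$.
\end{itemize}

\begin{notation}
Put $\Gamma=S\times S$. The graph of an injective homomorphism
$\ph\colon Q\to S$, with $Q\leq S$, is the \emph{twisted diagonal}
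\[
(Q,\ph)=\{(\ph(q),q)\mid q\in Q\}\leq\Gamma.
\]
The graph of the inclusion of $P$ is denoted by $\Delta_P$. Let $\cD$ be the
set of graphs of morphisms of $\cF$, and call $(Q)_\cF$ the \emph{type} of
$(Q,\ph)\in\cD$. The set $\cD$ is closed under passing to subgroups and under
$\Gamma$-conjugation, and conjugation preserves types.
\end{notation}

The next lemma is the version for graphs of a familiar property of fully
normalized subgroups, cf.\ \cite[Lemma I.2.6(c)]{AKO}.

\begin{lemma}\label{lem:theta}
Let $P$ be fully normalized, let $D\in\cD$ have type $(P)_\cF$, and put
$N=N_\Gamma(D)$. There is an injective homomorphism
$\theta\colon N\to\Gamma$ such that
\begin{enumerate}
\item $\theta D=\Delta_P$;
\item a subgroup $H\leq N$ lies in $\cD$ if and only if $\theta H$ does, and
in that case they have the same type.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $D=(Q,\ph)$. By (S1) and Sylow's theorem, we can choose an
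$\cF$-isomorphism $\alpha\colon Q\to P$ with
$\alpha\Aut_S(Q)\alpha^{-1}\leq\Aut_S(P)$. Put
$\beta=\alpha\ph^{-1}\colon\ph Q\to P$. If $(y,x)\in N$, then $x$ normalizes
$Q$, $y$ normalizes $\ph Q$, and $c_y=\ph c_x\ph^{-1}$ on $\ph Q$. Hence
\[
\beta c_y\beta^{-1}=\alpha c_x\alpha^{-1}\in\Aut_S(P),
\]
so $N\leq N_\beta\times N_\alpha$. Take extensions $\widetilde\alpha$ and
$\widetilde\beta$ as in (S2), and let $\theta$ be the restriction of
$\widetilde\beta\times\widetilde\alpha$ to $N$.

Then $\theta(\ph(q),q)=(\alpha(q),\alpha(q))$ for $q\in Q$, which gives (i).
If $H=(R,\psi)\in\cD$, then
$\theta H=(\widetilde\alpha R,\widetilde\beta\psi\widetilde\alpha^{-1})$ is a
member of $\cD$ of the same type. The same computation with
$\widetilde\beta^{-1}\times\widetilde\alpha^{-1}$ gives the converse in (ii).
\end{proof}

\section{Background on rational bisets}\label{sec:bisets}

For a finite group $G$, let $\QQ A(G)$ be the rational vector space with basis
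the isomorphism classes of transitive $G$-sets. For $H\leq G$ and
$X\in\QQ A(G)$, let $m_H(X)$ be the coefficient of $G/H$ in $X$. Finite
$G$-sets, up to isomorphism, are the elements with all coefficients in
$\ZZ_{\geq0}$. The fixed-point counts $X\mapsto\abs{X^H}$ extend linearly to
$\QQ A(G)$, and so does restriction along a group homomorphism.

\begin{fact}[Burnside]\label{fact:marks}
Let $\cC$ be a conjugation-closed set of subgroups of $G$. Counting fixed
points is an isomorphism from the span of $\{G/H\mid H\in\cC\}$ onto the space
of conjugation-invariant functions $\cC\to\QQ$.
\end{fact}

\begin{proof}
List the conjugacy classes in $\cC$ by increasing subgroup order. The matrix
with entries $\abs{(G/K)^H}$ is then triangular, with nonzero diagonal entries
$\abs{N_G(H):H}$.
\end{proof}

We regard a finite $(S,S)$-biset as a $\Gamma$-set via
$(y,x)\omega=y\cdot\omega\cdot x^{-1}$.

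\begin{definition}\label{def:char}
A finite $(S,S)$-biset $\Omega$ is \emph{$\cF$-semicharacteristic} if all its
point-stabilizers lie in $\cD$ and
\begin{equation}\label{eq:stable}
\abs[\big]{\Omega^{(Q,\ph)}}=\abs[\big]{\Omega^{(R,\eta_2\ph\eta_1)}}
\end{equation}
for every twisted diagonal $(Q,\ph)$ and all $\cF$-isomorphisms
$\eta_1\colon R\to Q$ and $\eta_2\colon\ph Q\to R'$. It is
\emph{$\cF$-characteristic} if moreover $p\nmid\abs\Omega/\abs S$.
\end{definition}

The condition on stabilizers makes both $S$-actions free, and it forces
$\Omega^H=\emptyset$ for $H\notin\cD$. So if $\ph$ is not in $\cF$, both
sides of \eqref{eq:stable} vanish. If $\ph$ is in $\cF$, the subgroups
$(R,\eta_2\ph\eta_1)$ are exactly the members of $\cD$ of type $(Q)_\cF$.
Thus the semicharacteristic bisets are the actual $\Gamma$-sets in the
following vector space.

\begin{definition}
Let $V\subseteq\QQ A(\Gamma)$ consist of those linear combinations $X$ of the
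orbits $\Gamma/D$, $D\in\cD$, for which the function $D\mapsto\abs{X^D}$ on
$\cD$ depends only on the type of $D$.
\end{definition}

Fact \ref{fact:marks}, with $\cC=\cD$, identifies $V$ with the space of all
$\QQ$-valued functions on the set $Cl(\cF)$ of $\cF$-conjugacy classes of
subgroups of $S$. In particular,
\begin{equation}\label{eq:dim}
\dim_\QQ V=\abs{Cl(\cF)}.
\end{equation}

\section{A recursion for orbit multiplicities}\label{sec:recursion}

We now compute the multiplicity of $\Gamma/D$ in an element of $V$ by
restricting to the normalizer of $D$.

\begin{prop}\label{prop:recursion}
Let $P$ be fully normalized and let $D\in\cD$ have type $(P)_\cF$. There are
integers $a\geq1$ and $a_E\geq0$ such that, for all $X\in V$,
\begin{equation}\label{eq:recursion}
m_D(X)=a\cdot m_{\Delta_P}(X)+\sum_{\abs E>\abs D}a_E\cdot m_E(X).
\end{equation}
Here $E$ runs over representatives of the $\Gamma$-conjugacy classes in $\cD$
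of order greater than $\abs D$.
\end{prop}

\begin{proof}
Take $N=N_\Gamma(D)$ and $\theta$ from Lemma \ref{lem:theta}. Write $\res$ and
$\theta^*$ for the maps $\QQ A(\Gamma)\to\QQ A(N)$ given by restriction along
the inclusion and along $\theta$.

(1) \emph{We have $m_D(X)=m_D(\res X)$.} By linearity it suffices to check
this for an actual $\Gamma$-set. A proper subgroup of a $p$-group is properly
contained in its normalizer, so a subgroup $K\leq\Gamma$ satisfies
$K\cap N=D$ only if $K=D$. Hence the points with $N$-stabilizer $D$ are the
points with $\Gamma$-stabilizer $D$. Both multiplicities equal the number of
these points divided by $\abs{N:D}$.

(2) \emph{For $X\in V$ we have $\res X=\theta^*X$.} The fixed-point counts of
the two sides at $H\leq N$ are $\abs{X^H}$ and $\abs{X^{\theta H}}$. By Lemma
\ref{lem:theta}(ii), they are equal if $H\in\cD$ and are both zero otherwise.
Now apply Fact \ref{fact:marks} to the set of all subgroups of $N$.

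Expanding $X\in V$ in orbits, we obtain from (1) and (2)
\[
m_D(X)=m_D(\theta^*X)=\sum_E m_D\bigl(\theta^*(\Gamma/E)\bigr)\cdot m_E(X),
\]
where $E$ runs over representatives of all conjugacy classes in $\cD$. The
coefficient $m_D(\theta^*(\Gamma/E))$ counts orbits in an actual $N$-set, so
it is a nonnegative integer. If it is nonzero, then $\theta D=\Delta_P$ fixes
a point of $\Gamma/E$, so either $E$ is conjugate to $\Delta_P$ or
$\abs E>\abs D$. The coefficient for $E=\Delta_P$ is positive, because the
trivial coset has $N$-stabilizer $\theta^{-1}(\Delta_P)=D$.
\end{proof}

\section{The parameterization and the minimal biset}\label{sec:param}

Fix a set $\cP$ consisting of one fully normalized subgroup from each class in
$Cl(\cF)$. Note that $S\in\cP$.

\begin{theorem}\label{thm:param}
There are $\cF$-semicharacteristic bisets $\Omega_P$, for $P\in\cP$, with the
following properties.
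\begin{enumerate}
\item Each $\cF$-semicharacteristic biset $\Omega$ is isomorphic to
$\coprod_{P\in\cP}n_P\cdot\Omega_P$ for unique integers $n_P\geq0$, namely
$n_P=m_{\Delta_P}(\Omega)$.
\item $\Omega_P$ is the smallest $\cF$-semicharacteristic biset containing the
orbit $\Gamma/\Delta_P$, and it depends only on the class $(P)_\cF$.
\item The biset $\Omega$ in \textup{(i)} is $\cF$-characteristic if and only
if $p\nmid n_S$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By \eqref{eq:recursion} and downward induction on $\abs D$, each linear
form $m_D$ on $V$, for $D\in\cD$, is a $\ZZ_{\geq0}$-linear combination of the
forms $m_{\Delta_P}$ with $P\in\cP$. An element of $V$ is determined by its
multiplicities, so the map
\[
V\longrightarrow\QQ^{\cP},\qquad
X\longmapsto\bigl(m_{\Delta_P}(X)\bigr)_{P\in\cP}
\]
is injective. By \eqref{eq:dim} it is an isomorphism. Let $\Omega_P\in V$
correspond to the standard basis vector at $P$. Every multiplicity
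$m_D(\Omega_P)$ is a $\ZZ_{\geq0}$-linear combination of zeros and ones, so
$\Omega_P$ is an actual biset, and hence semicharacteristic. The coordinates
of $\Omega$ in the basis $\{\Omega_P\}$ of $V$ are the nonnegative integers
$m_{\Delta_P}(\Omega)$, which proves (i).

(ii) The biset $\Omega_P$ contains $\Gamma/\Delta_P$. Any semicharacteristic
biset containing this orbit has $n_P\geq1$, and so contains $\Omega_P$. If
$P'\in(P)_\cF$ is also fully normalized, then \eqref{eq:recursion} gives
$m_{\Delta_{P'}}(\Omega)\geq m_{\Delta_P}(\Omega)$ for every
semicharacteristic $\Omega$, and equality holds by symmetry. Thus $P$ and $P'$
determine the same smallest biset.

(iii) This is the usual count of the orbits of size $\abs S$, cf.\
\cite[Section 4]{Park}. The orbit $\Gamma/(Q,\ph)$ has $\abs S\cdot\abs{S:Q}$
elements, so only orbits with $Q=S$ contribute to $\abs\Omega/\abs S$ modulo
$p$. For $\gamma\in\Aut_\cF(S)$, conjugation by $(y,x)$ takes $(S,\gamma)$ to
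$(S,c_{y\gamma(x)^{-1}}\gamma)$. Hence these orbits are indexed by
$\Out_\cF(S)$, and $(S,\gamma)$ has index $\abs{Z(S)}$ in its normalizer.
Since $(S,\gamma)$ has maximal order in $\cD$, it follows that
\[
\abs[\big]{\Omega^{(S,\gamma)}}=\abs{Z(S)}\cdot m_{(S,\gamma)}(\Omega).
\]
The left side does not depend on $\gamma$, so all these orbits have
multiplicity $n_S$. Therefore
\[
\abs\Omega/\abs S\equiv n_S\cdot\abs{\Out_\cF(S)}\pmod p,
\]
and $\abs{\Out_\cF(S)}$ is prime to $p$ by (S1).
\end{proof}

\begin{cor}\label{cor:minimal}
The biset $\Lambda_\cF:=\Omega_S$ is $\cF$-characteristic and embeds in every
$\cF$-characteristic biset. These two properties determine it up to
isomorphism.
\end{cor}

\begin{proof}
By Theorem \ref{thm:param}(iii), $\Omega_S$ is characteristic and every
characteristic biset has $n_S\geq1$. Two finite bisets that embed in each
other are isomorphic.
\end{proof}

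\begin{remark}\label{rmk:sets}
The argument also proves Reeh's theorem \cite[Theorem A]{Reeh} that the finite
$S$-sets $X$ for which $\abs{X^Q}$ depends only on $(Q)_\cF$ form a free
commutative monoid of rank $\abs{Cl(\cF)}$. Replace $\Gamma$ by $S$, $\cD$ by
the set of all subgroups of $S$, and $\Delta_P$ by $P$. For $\theta$, take the
map $\widetilde\alpha$ from the proof of Lemma \ref{lem:theta}, which is
defined on $N_\alpha=N_S(Q)$. The proofs of \eqref{eq:dim}, Proposition
\ref{prop:recursion} and Theorem \ref{thm:param}(i) then apply unchanged.
\end{remark}

\begin{example}
We illustrate the recursion in the setting of Remark \ref{rmk:sets}, for
$\cF=\cF_{D_8}(A_6)$. Let $Z$ be the center of $S=D_8$, let $W$ and $W'$ be
its Klein four subgroups, and let $C$ be its cyclic subgroup of order $4$.
Take $Q<W$ noncentral of order $2$. Then $N_S(Q)=W$, and we may take for
$\theta$ an $\cF$-automorphism of $W$ sending $Q$ to $Z$. The coefficient of
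$m_E$ in the recursion is the number of $W$-orbits $W/Z$ in $S/E$, so
\[
m_Q(X)=2\,m_Z(X)+m_{W'}(X)+m_C(X)
\]
for every stable $S$-set $X$. This agrees with the basis obtained by matrix
inversion in \cite[Section 3]{GRY}.
\end{example}

\end{document}
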